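\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\La}{\Lambda}

\title[The mixed Borel problem of Beurling type]
{An elementary solution of the mixed Borel problem of Beurling type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nenning, Rainer, and Schindl found two criteria for a weighted sequence space
of Beurling type to consist of jets of functions from a given
ultradifferentiable class, both spaces being defined by weight matrices. We
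give a short proof of both criteria which starts from the definitions and uses
only real analysis in one variable. It needs no extension theorem of Roumieu
type, no duality, and no complex analysis. It also shows that the extra
hypotheses of the two criteria, ordered quotients and derivation closedness,
can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

By Borel's theorem, every complex sequence is the jet
$j^\infty_0 f:=(f^{(k)}(0))_{k\in\N}$ of some $f\in C^\infty(\R)$. The mixed
Borel problem asks how regular $f$ can be chosen if the growth of the sequence
is prescribed. We measure growth by weight matrices $\fM=(M^{(x)})_{x>0}$ and
$\fN=(N^{(y)})_{y>0}$ (see Section~\ref{sec:classes}) and consider the spaces
of Beurling type
\begin{align*}
\La^{(\fM)}&:=\Big\{a\in\mathbb{C}^{\N}:\ \forall x,h>0:\
   \sup_{k\in\N}\frac{|a_k|}{h^kM^{(x)}_k}<\infty\Big\},\\
\cE^{(\fN)}(\R)&:=\Big\{f\in C^\infty(\R):\ \forall y,h,R>0:\
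   \sup_{|t|\le R,\,k\in\N}\frac{|f^{(k)}(t)|}{h^kN^{(y)}_k}<\infty\Big\}.
\end{align*}
The problem is then to decide whether
\begin{equation}\label{eq:B}\tag{B}
\La^{(\fM)}\subseteq j^\infty_0\cE^{(\fN)}(\R).
\end{equation}

For Denjoy--Carleman classes, the answer is due to Petzsche \cite{Petzsche} if
the two weights coincide, and to Schmets and Valdivia \cite{SV} in the mixed
case; see also \cite{JSS}. Their condition $M\prec_{SV}N$ reads
\begin{equation}\label{eq:defSV}
\exists C,s\in\N_{\ge1}\ \forall\, 0\le i<j:\quad
\Big(\frac{M_j}{s^jN_i}\Big)^{\frac1{j-i}}\,\frac1j
\sum_{k\ge j}\frac{N_{k-1}}{N_k}\le C.
\end{equation}
Another line of work starts with Carleson \cite{Carleson} and includes the
solution for Braun--Meise--Taylor classes \cite{BMT}. It involves the functions
$\omega_M(t):=\sup_{k\in\N}\log(t^k/M_k)$ and leads to Langenbruch's condition
$M\prec_LN$ from \cite{Langenbruch}:
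\begin{equation}\label{eq:defL}
\exists C>0\ \forall s>0:\quad
P_N(s):=\frac s\pi\int_{-\infty}^\infty\frac{\omega_N(|t|)}{t^2+s^2}\,dt
\le\omega_M(Cs)+C.
\end{equation}

For weight matrices, the problem was solved by Nenning, Rainer, and Schindl
\cite{NRS} in two main theorems. By \cite[Theorem 3.1]{NRS}, \eqref{eq:B} is
equivalent to
\begin{equation}\label{eq:SV}\tag{SV}
\forall y>0\ \exists x>0:\quad M^{(x)}\prec_{SV}N^{(y)},
\end{equation}
provided that the quotients $M^{(x)}_k/M^{(x)}_{k-1}$ and
$N^{(x)}_k/N^{(x)}_{k-1}$ increase with $x$. The proof is a reduction to the
Roumieu case. By \cite[Theorem 5.1]{NRS}, \eqref{eq:B} is equivalent to
\begin{equation}\label{eq:L}\tag{L}
\forall y>0\ \exists x>0:\quad M^{(x)}\prec_{L}N^{(y)},
\end{equation}
provided that $\fN$ is derivation closed. Here the proof passes to dual spaces
of entire functions. We know of no other proofs in this generality.

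We show that \emph{\eqref{eq:B}, \eqref{eq:SV}, and \eqref{eq:L} are equivalent
for arbitrary weight matrices}. The proof has three parts.
\begin{enumerate}
\item \eqref{eq:SV} implies \eqref{eq:B}: the extension is a series of cut-off
monomials, as in \cite{Petzsche,SV}. Each term is adapted to a single sequence
of the matrix, and it is put into $\cE^{(\fN)}(\R)$ by a convolution that costs
nothing in the estimate. This replaces the reduction to the Roumieu case.
\item \eqref{eq:B} implies \eqref{eq:SV}: it suffices to extend one
\emph{nonnegative} sequence. Nonnegative jets obey an a priori bound, which
follows from a quantitative form of a positivity theorem of Bang \cite{Bang}.
For quasianalytic classes, positive jets were used in this way in \cite{RS}.
\item The relations $\prec_{SV}$ and $\prec_L$ coincide for all pairs of weight
sequences. Both say that the $j$-th Taylor coefficient of
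$\prod_{k\ge1}(1+sN_{k-1}/N_k)$ is at most $C^j/M_j$. This replaces the
dualization.
\end{enumerate}

Section~\ref{sec:classes} fixes the notation. Parts (1) and (2) are carried out
in Section~\ref{sec:direct}, and part (3) in Section~\ref{sec:product}. The
references in these sections only record where ideas come from; no result is
taken from them. Section~\ref{sec:comparison} compares the argument with the
earlier ones and draws two consequences.

\section{Ultradifferentiable classes and weights}\label{sec:classes}

We use the notions of weight sequence and weight matrix of \cite{NRS}, and
$\N=\{0,1,2,\dots\}$.

\subsection{Weight sequences}

A \emph{weight sequence} $N$ is given by $N_0=1$ and $N_k=\nu_1\cdots\nu_k$,
where $0<\nu_1\le\nu_2\le\cdots$ and $\nu_k\to\infty$. The quotients of a weight
sequence $M$ are denoted by $\mu_k$. For positive sequences, $M\preccurlyeq N$
stands for $\sup_{j\ge1}(M_j/N_j)^{1/j}<\infty$. We put
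\[
T_j:=\sum_{k\ge j}\frac1{\nu_k}\in(0,\infty],\qquad j\ge1,
\]
and call $N$ \emph{non-quasianalytic} if $T_1<\infty$. In that case let
$N^*_0:=1$ and
\[
N^*_j:=\min_{0\le i<j}\Big(\frac j{T_j}\Big)^{j-i}N_i,\qquad j\ge1.
\]
This sequence was introduced by Schindl \cite[Lemma 3.2]{Schindl}. Solving
\eqref{eq:defSV} for $M_j$ shows that
\begin{equation}\label{eq:star}
M\prec_{SV}N\quad\Longleftrightarrow\quad
N\text{ is non-quasianalytic and }M\preccurlyeq N^*.
\end{equation}
If $N_k$ is replaced by $h^kN_k$, then $N^*_j$ becomes $h^jN^*_j$. We also have
\begin{equation}\label{eq:easy}
N_j\le\nu_j^{\,j-i}N_i\quad\text{and}\quad N^*_j\le jN_j,\qquad 0\le i<j;
\end{equation}
the second inequality holds because $N_j^*\le jN_{j-1}/T_j$ and
$T_j\ge1/\nu_j$.

\subsection{The associated weight function}

The product $t^k/M_k=\prod_{l\le k}(t/\mu_l)$ is largest when it contains all
factors $>1$ and no factor $<1$. Hence
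\begin{equation}\label{eq:omega}
\omega_M(t)=\sum_{k\ge1}\log^+\frac t{\mu_k}
\qquad\text{and}\qquad e^{\omega_M(\mu_j)}=\frac{\mu_j^{\,j}}{M_j},\quad j\ge1.
\end{equation}

\subsection{Weight matrices}

A \emph{weight matrix} is a family $\fM=(M^{(x)})_{x>0}$ of weight sequences
such that $M^{(x)}_k\le M^{(y)}_k$ for $x\le y$ and all $k$, and
\begin{equation}\label{eq:analytic}
\lim_{k\to\infty}\big(M^{(x)}_k/k!\big)^{1/k}=\infty,\qquad x>0.
\end{equation}
It is \emph{non-quasianalytic} if all its members are. For a weight matrix
$\fN$ and $n\in\N_{\ge1}$, let $N^{[n]}$ be the weight sequence
$N^{[n]}_k:=n^{-k}N^{(1/n)}_k$, with quotients $\nu^{[n]}_k$, and set
\[
\|f\|_n:=\sup_{t\in\R,\,k\in\N}\frac{|f^{(k)}(t)|}{2^kN^{[n]}_k}.
\]
Then $\|f\|_n$ increases with $n$. If it is finite for all $n$, then
$f\in\cE^{(\fN)}(\R)$.

\section{Proof by direct estimates}\label{sec:direct}

Our first theorem is \cite[Theorem 3.1]{NRS} without the hypothesis on the
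quotients.

\begin{theorem}\label{thm:SV}
For any weight matrices $\fM$ and $\fN$,
\[
\La^{(\fM)}\subseteq j^\infty_0\cE^{(\fN)}(\R)\quad\Longleftrightarrow\quad
\forall y>0\ \exists x>0:\ M^{(x)}\prec_{SV}N^{(y)}.
\]
\end{theorem}

Roughly speaking, if $|f^{(k)}|\le N_k$ and $f^{(k)}(0)\ge0$ for all $k$, then
$f^{(j)}(0)$ can be as large as $N^*_j$ and no larger, up to geometric factors.
Propositions~\ref{prop:monomial} and~\ref{prop:positive} make this precise, and
each of them gives one implication.

\subsection{Auxiliary results}

The first lemma is the classical construction of cutoff functions by iterated
convolution (cf.\ \cite[Theorem 1.3.5]{Hormander}), with some extra factors of
small total width.

\begin{lemma}\label{lem:cutoff}
Let $\fN$ be a non-quasianalytic weight matrix, and let $b,b_1,b_2,\ldots$ be
positive numbers with $\sum_kb_k<b$. There are $\rho\in C^\infty(\R)$ and
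constants $A_n$ such that $\rho=1$ on $[-b,b]$, $\rho=0$ outside $[-3b,3b]$, and
\[
|\rho^{(k)}|\le\frac1{b_1\cdots b_k},\qquad
|\rho^{(k)}|\le A_nN^{[n]}_k,\qquad k\ge0,\ n\ge1.
\]
\end{lemma}

\begin{proof}
Choose integers $K_n$ so large that
\[
\sum_{k\ge1}b_k+\sum_{n\ge1}\sum_{k>K_n}\frac1{\nu^{[n]}_k}\le b,
\]
and list all summands on the left as $c_1,c_2,\ldots$. With
$H_c:=\frac1{2c}\mathbf 1_{[-c,c]}$, the function
\[
\rho_m:=\mathbf 1_{[-2b,2b]}*H_{c_1}*\cdots*H_{c_m}\in C^{m-1}(\R)
\]
equals $1$ on $[-b,b]$ and $0$ outside $[-3b,3b]$. For continuous $g$ we have
$(H_c*g)'(t)=\frac1{2c}(g(t+c)-g(t-c))$. Therefore
$|\rho_m^{(k)}|\le(c_{l_1}\cdots c_{l_k})^{-1}$ for $k<m$ and any distinct
$l_1,\dots,l_k\le m$. By the Arzel\`a--Ascoli theorem, a subsequence converges,
together with each derivative, to a smooth function $\rho$ with the same bounds.

Selecting the widths $b_1,\dots,b_k$ gives the first estimate. For $k>K_n$,
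selecting $b_1,\dots,b_{K_n}$ and $1/\nu^{[n]}_l$ with $K_n<l\le k$ gives the
second. The finitely many $k\le K_n$ only affect $A_n$.
\end{proof}

For quasianalytic $N$, letting $n\to\infty$ in the next lemma gives Bang's
theorem that the signs of the derivatives propagate from $0$ to the right
\cite{Bang}; see also \cite[Corollary 1]{RS}. The induction is of the kind used
in real-variable proofs of the Denjoy--Carleman theorem; cf.\ \cite{Cohen} and
\cite[Section 1.3]{Hormander}.

\begin{lemma}\label{lem:Bang}
Let $N$ be a weight sequence and let $f\in C^\infty([0,1])$ be real valued with
\begin{equation}\label{eq:positive}
|f^{(k)}|\le N_k\ \text{ on }[0,1]\quad\text{and}\quad f^{(k)}(0)\ge0,
\qquad k\in\N.
\end{equation}
Then, for $0\le k<n$ and $0\le t\le\min\{1,T_n/4\}$,
\begin{equation}\label{eq:Bang}
f^{(k)}(t)\ge f^{(k)}(0)-2^{k-n+2}N_k.
\end{equation}
\end{lemma}

\begin{proof}
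Fix $m$ and put $t_n:=\min\{1,\frac14\sum_{l=n}^{m-1}1/\nu_l\}$ for
$1\le n\le m$. It suffices to prove \eqref{eq:Bang} on $[0,t_n]$ and to let
$m\to\infty$. We use downward induction on $n$ and, for fixed $n$, on $k$.

The claim holds for $n=m$ since $t_m=0$, and for $k=n-1$ since
$|f^{(k)}|\le N_k$. Let $k+1<n<m$. The case $(k,n+1)$ gives
\[
f^{(k)}\ge f^{(k)}(0)-2^{k-n+1}N_k\quad\text{on }[0,t_{n+1}].
\]
The case $(k+1,n)$ and $f^{(k+1)}(0)\ge0$ give
$f^{(k+1)}\ge-2^{k-n+3}N_{k+1}$ on $[t_{n+1},t_n]$. This interval has length at
most $1/(4\nu_n)\le1/(4\nu_{k+1})$. So on it $f^{(k)}$ drops by at most another
$2^{k-n+1}N_k$, which proves the case $(k,n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SV}($\Leftarrow$)}\label{sec:left}

The choice of widths below is a variant of the one in \cite{SV} and
\cite[Section 3]{JSS}.

\begin{proposition}\label{prop:monomial}
Let $\fN$ be a non-quasianalytic weight matrix and $j,n\ge1$. There is
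$\chi_{j,n}\in C^\infty(\R)$ such that $\chi_{j,n}(t)=t^j/j!$ near $0$,
$\|\chi_{j,n}\|_p<\infty$ for all $p\ge1$, and
\[
\|\chi_{j,n}\|_n\le\frac{e^{7j}}{(N^{[n]})^*_j}.
\]
\end{proposition}

\begin{proof}
Write $N:=N^{[n]}$ and $\tau:=\max\{T_j/j,\,1/\nu_j\}$. Let $b_k:=\tau$ for
$k\le j$ and $b_k:=1/\nu_k$ for $k>j$. Then
$\sum_kb_k=j\tau+T_{j+1}<b:=2j\tau$. Take $\rho$ from Lemma~\ref{lem:cutoff} and
set $\chi_{j,n}(t):=\rho(t)\,t^j/j!$. Since $|t|\le6j\tau$ on the support and
$(6j)^l/l!\le e^{6j}$, Leibniz's rule gives
\begin{equation}\label{eq:Leibniz}
|\chi_{j,n}^{(k)}|\le e^{6j}\sum_{m=0}^{\min\{j,k\}}\binom km
\tau^{j-m}|\rho^{(k-m)}|.
\end{equation}
Inserting
$|\rho^{(k-m)}|\le A_pN^{[p]}_{k-m}\le A_p(\nu_1^{[p]})^{-m}N^{[p]}_k$, where
$m\le j$, we see that $\|\chi_{j,n}\|_p<\infty$.

As all $b_l\le\tau$, we also have $|\rho^{(k-m)}|\le\tau^m/(b_1\cdots b_k)$, so
that \eqref{eq:Leibniz} yields
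\[
|\chi_{j,n}^{(k)}|\le e^{6j}\,2^k\,\frac{\tau^j}{b_1\cdots b_k}.
\]
For $k\ge j$ the fraction equals $N_k/N_j$. For $k<j$ it equals $\tau^{j-k}$,
which is at most $\max\{N_k/N^*_j,\,N_k/N_j\}$ by the definition of $N^*_j$ and
\eqref{eq:easy}. In both cases, by \eqref{eq:easy}, it is at most
$jN_k/N^*_j\le e^jN_k/N^*_j$.
\end{proof}

Assume \eqref{eq:SV} and let $a\in\La^{(\fM)}$. By \eqref{eq:star}, $\fN$ is
non-quasianalytic and
\begin{equation}\label{eq:small}
\lim_{j\to\infty}\Big(\frac{|a_j|}{(N^{(y)})^*_j}\Big)^{1/j}=0,\qquad y>0.
\end{equation}
Since $(N^{[n]})^*_j=n^{-j}(N^{(1/n)})^*_j$, there are integers
$1\le j_1<j_2<\cdots$ such that $|a_j|\le e^{-8j}(N^{[n]})^*_j$ for $j\ge j_n$.
For $j_n\le j<j_{n+1}$ put $\chi_j:=\chi_{j,n}$, so that
$\|a_j\chi_j\|_n\le e^{-j}$. The norms increase with $n$, hence this inequality
holds for all $j\ge j_n$. The finitely many terms with $j_1\le j<j_n$ have
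finite $\|\cdot\|_n$-norm. Thus the series in
\[
f(t):=\sum_{j<j_1}a_j\frac{t^j}{j!}+\sum_{j\ge j_1}a_j\chi_j(t)
\]
converges absolutely in every norm $\|\cdot\|_n$. It follows that
$f\in\cE^{(\fN)}(\R)$ and $j^\infty_0f=a$. \qed

\subsection{Proof of Theorem \ref{thm:SV}($\Rightarrow$)}\label{sec:right}

We do not know yet that $\fN$ is non-quasianalytic. So, for any weight sequence
$N$, we truncate the tails and set
\[
S_j:=\min\{1,T_j\},\qquad
\widetilde N_j:=\min_{0\le i<j}\Big(\frac j{S_j}\Big)^{j-i}N_i,\qquad j\ge1.
\]
As in \cite{Petzsche,SV}, the idea is that $f^{(j)}$ cannot stay large on a long
interval if a lower derivative is small.

\begin{proposition}\label{prop:positive}
If $N$ and $f$ are as in Lemma~\ref{lem:Bang}, then
$f^{(j)}(0)\le32^j\widetilde N_j$ for all $j\ge1$.
\end{proposition}

\begin{proof}
Fix $0\le i<j$ and put $d:=j-i$ and $c:=f^{(j)}(0)$. We must show that
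$c\,(S_j/j)^d\le32^jN_i$. We may assume $c>0$. As $c\le N_j$, there is an
integer $q\ge4$ with
\[
2^{3-q}N_j<c\le2^{4-q}N_j.
\]

Suppose first that $T_{j+q}\ge S_j/2$. Lemma~\ref{lem:Bang}, with $k=j$ and
$n=j+q$, gives $f^{(j)}\ge c/2$ on $[0,S_j/8]$. Taking the $d$-th difference of
$f^{(i)}$ with step $h:=S_j/(8j)$, we get
\[
\frac c2\,h^d\le\int_{[0,h]^d}f^{(j)}(u_1+\cdots+u_d)\,du
=\sum_{l=0}^d(-1)^{d-l}\binom dl f^{(i)}(lh)\le2^dN_i.
\]
Hence $c\,(S_j/j)^d\le2\cdot16^dN_i\le32^jN_i$.

Otherwise $S_j\le T_j\le q/\nu_j+S_j/2$, that is, $S_j\le2q/\nu_j$. From
$u\le2^u$ we get $(q/j)^d\le2^{qd/j}\le2^q$. Together with \eqref{eq:easy}, this
gives
\[
c\Big(\frac{S_j}j\Big)^d\le2^{4-q}\,\frac{N_j}{\nu_j^{\,d}}\,
2^d\Big(\frac qj\Big)^d\le16\cdot2^dN_i\le32^jN_i. \qedhere
\]
\end{proof}

Assume \eqref{eq:B}, fix $y>0$, and write $N:=N^{(y)}$. We claim that
$M^{(x)}\preccurlyeq\widetilde N$ for some $x>0$. If not, there are
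$1\le j_1<j_2<\cdots$ with $M^{(1/n)}_{j_n}\ge n^{2j_n}\widetilde N_{j_n}$. As in
the proof of \cite[Lemma 3.3]{NRS}, consider the lacunary sequence
\[
a_{j_n}:=n^{-j_n}M^{(1/n)}_{j_n},\qquad a_j:=0\ \text{ for all other }j.
\]
It lies in $\La^{(\fM)}$, because $a_{j_n}\le h^{j_n}M^{(x)}_{j_n}$ once
$1/n\le\min\{h,x\}$. So $a=j^\infty_0f$ for some $f\in\cE^{(\fN)}(\R)$. For a
suitable $A>0$, the function $A^{-1}\operatorname{Re}f$ satisfies
\eqref{eq:positive}. Proposition~\ref{prop:positive} then gives
\[
n^{j_n}\widetilde N_{j_n}\le a_{j_n}\le A\,32^{j_n}\widetilde N_{j_n},
\]
which fails for large $n$. The claim is proved.

If $T_1=\infty$, then $S_j=1$ and $\widetilde N_j\le j^j\le e^jj!$ for all $j$,
so the claim contradicts \eqref{eq:analytic}. Hence $N$ is non-quasianalytic.
Then $T_j\to0$, and $\widetilde N_j=N^*_j$ for large $j$. Thus
$M^{(x)}\preccurlyeq N^*$, and $M^{(x)}\prec_{SV}N^{(y)}$ by \eqref{eq:star}.
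\qed

\section{Equivalence of the two conditions}\label{sec:product}

Our second theorem contains \cite[Theorem 5.1]{NRS}, without derivation
closedness.

\begin{theorem}\label{thm:L}
For any weight sequences $M$ and $N$, we have $M\prec_{SV}N$ if and only if
$M\prec_LN$. Consequently, for any weight matrices $\fM$ and $\fN$,
\[
\La^{(\fM)}\subseteq j^\infty_0\cE^{(\fN)}(\R)\quad\Longleftrightarrow\quad
\forall y>0\ \exists x>0:\ M^{(x)}\prec_{L}N^{(y)}.
\]
\end{theorem}

The link between the two relations is the product
\[
F(s):=\prod_{k\ge1}\Big(1+\frac s{\nu_k}\Big)=\sum_{j\ge0}\sigma_js^j,
\qquad
\sigma_j:=\sum_{\substack{J\subseteq\N_{\ge1}\\ |J|=j}}\ \prod_{k\in J}\frac1{\nu_k},
\]
familiar from the theory of ultradifferential operators \cite{Komatsu}. We need
it only for $s>0$, and we allow the value $\infty$.

\subsection{Auxiliary results}

The values of $F$ are comparable to $e^{P_N}$, and its coefficients to
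$1/N^*_j$.

\begin{lemma}\label{lem:values}
For every weight sequence $N$ and all $s>0$,
\[
F(s/2)\le e^{P_N(s)}\le F(2s).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:omega} and the substitution $t=su$, we have
$P_N(s)=\sum_{k\ge1}p(s/\nu_k)$, where
\[
p(r):=\frac2\pi\int_0^\infty\frac{\log^+(ru)}{1+u^2}\,du
=\frac2\pi\int_0^r\int_{1/v}^\infty\frac{du}{1+u^2}\,\frac{dv}v
=\frac2\pi\int_0^r\frac{\arctan v}v\,dv.
\]
Put $\alpha:=\arctan v$ and $\beta:=\frac\pi2-\alpha$, so that
$v=\sin\alpha/\sin\beta$. Since $\theta/2\le\sin\theta\le\theta$ on
$[0,\frac\pi2]$, we have $v/2\le\alpha/\beta\le2v$, and thus
\[
\frac v{2+v}\le\frac\alpha{\alpha+\beta}=\frac2\pi\arctan v\le\frac{2v}{1+2v}.
\]
Dividing by $v$ and integrating gives $\log(1+r/2)\le p(r)\le\log(1+2r)$. Now
take $r=s/\nu_k$ and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:coefficients}
If $N$ is non-quasianalytic, then $1\le\sigma_jN^*_j\le(2e)^j$ for all $j\in\N$.
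\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Sort the sets $J$ by the number $i$
of their elements below $j$. These elements can be chosen in $\binom{j-1}i$
ways, and they contribute a factor of at most $1/N_i$. Summing over the choices
of the other $j-i$ elements gives at most
$T_j^{j-i}/(j-i)!\le e^j(T_j/j)^{j-i}$. Hence
\[
\sigma_j\le e^j\sum_{i=0}^{j-1}\binom{j-1}i\frac1{N_i}
\Big(\frac{T_j}j\Big)^{j-i}\le\frac{(2e)^j}{N^*_j}.
\]

For the lower bound, fix $i<j$. Keep only the sets $J$ that consist of
$1,\dots,i$ and one element from each of the residue classes $l=i+1,\dots,j$
modulo $j$. Since $\nu_k$ increases, each class satisfies
\[
\sum_{m\ge0}\frac1{\nu_{l+mj}}\ge\sum_{m\ge1}\frac1{\nu_{mj}}\ge\frac{T_j}j.
\]
So $\sigma_j\ge N_i^{-1}(T_j/j)^{j-i}$, and the maximum of the right-hand side
over $i$ is $1/N^*_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}

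If $T_1=\infty$, then $F\equiv\infty$, and both relations fail, by
\eqref{eq:star} and Lemma~\ref{lem:values}. So let $N$ be non-quasianalytic.

If $M\prec_{SV}N$, then $M_j\le C^jN^*_j$ for some $C$ and all $j$. The two
lemmas give
\[
e^{P_N(s)}\le\sum_{j\ge0}\sigma_j(2s)^j
\le\sum_{j\ge0}2^{-j}\,\frac{(8eCs)^j}{M_j}\le2e^{\omega_M(8eCs)},
\]
so $M\prec_LN$.

Conversely, assume \eqref{eq:defL} and take $s=\mu_j/C$. The two lemmas and
\eqref{eq:omega} give
\[
\frac1{N^*_j}\Big(\frac{\mu_j}{2C}\Big)^j\le F(s/2)\le e^{P_N(s)}
\le e^C\,\frac{\mu_j^{\,j}}{M_j}.
\]
Thus $M_j\le e^C(2C)^jN^*_j$, and $M\prec_{SV}N$ by \eqref{eq:star}. The
statement on weight matrices now follows from Theorem~\ref{thm:SV}. \qed

\section{Comparison and conclusions}\label{sec:comparison}

\subsection{The earlier proofs}

In \cite[Section 3]{NRS}, the sufficiency of \eqref{eq:SV} is obtained in six
steps. The members of each matrix are glued into one weight sequence, which is
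where the order of the quotients is used. The glued sequences are modified by
a lemma of Chaumat and Chollet \cite{CC}, and then the Roumieu extension theorem
of \cite{SV,JSS} is applied. In Section~\ref{sec:left}, the members of $\fN$
interact only through the inequality $\|\cdot\|_n\le\|\cdot\|_{n+1}$, so there is
nothing to glue. For necessity, \cite{NRS} rules out quasianalytic classes by
\cite{RS} and then adapts an argument of \cite{SV} involving continuous right
inverses. Proposition~\ref{prop:positive} serves both purposes.

The proof of the criterion \eqref{eq:L} in \cite[Sections 4--5]{NRS} identifies
the duals of both spaces. It then uses a functional-analytic result from
\cite{BMT}, a Phragm\'en--Lindel\"of theorem, weighted approximation of entire
functions, and H\"ormander's $\overline\partial$-estimates. All this is replaced
by Lemmas~\ref{lem:values} and~\ref{lem:coefficients}. A related comparison
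between $N^*$ and sequences derived from $P_N$ was made in \cite{NRSRoumieu},
for Roumieu matrices of moderate growth and by way of extension theorems.

\subsection{Denjoy--Carleman classes}

Let $M$ and $N$ be weight sequences satisfying \eqref{eq:analytic}, regarded as
constant matrices. By Theorems~\ref{thm:SV} and~\ref{thm:L}, the conditions
$\La^{(M)}\subseteq j^\infty_0\cE^{(N)}(\R)$, $M\prec_{SV}N$, and $M\prec_LN$ are
equivalent. For the first two this is known from \cite{SV,JSS}. The third
appears in \cite[Section 6]{NRS} for derivation closed $N$; compare also
\cite[Theorem 2.3]{Langenbruch}.

\subsection{Nonnegative jets}

Our estimates concern individual jets, so they also determine the nonnegative
part of the Borel image.

\begin{corollary}
Let $\fN$ be a non-quasianalytic weight matrix. A sequence $a$ of nonnegative
numbers belongs to $j^\infty_0\cE^{(\fN)}(\R)$ if and only if it satisfies
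\eqref{eq:small}.
\end{corollary}

\begin{proof}
The construction in Section~\ref{sec:left} uses only \eqref{eq:small}.
Conversely, let $a=j^\infty_0f$ with $f\in\cE^{(\fN)}(\R)$, and let $y,h>0$. For
some $A>0$, Proposition~\ref{prop:positive} applies to
$A^{-1}\operatorname{Re}f$ and the weight sequence $(h^kN^{(y)}_k)_k$. It gives
$a_j\le A(32h)^j(N^{(y)})^*_j$ for large $j$. Since $h$ is arbitrary,
\eqref{eq:small} follows.
\end{proof}

\end{document}
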